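# A SHORT PROOF OF THE MORSE RELATIONS FOR LIGHT RAYS IN GENERAL RELATIVITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We give an elementary proof of the Morse relations of Giannoni, Masiello and Piccione for light rays joining an event to a timelike curve in a light convex region with arbitrary boundary. The proof takes place in the space of broken lightlike geodesics. It uses one shortening step and the Hessian of one function of finitely many variables. Two hypotheses of the original theorem turn out to be unnecessary.

## INTRODUCTION

A mass lying between a star and a telescope can make the star appear in several places at once. In General Relativity the images correspond to the lightlike geodesics between an event $p$ and a timelike curve $\gamma$. Fermat's principle, as proposed by Kovner [11] and proved by Perlick [14], identifies these geodesics with the stationary points of the arrival time among lightlike curves. One can therefore try to count them by Morse theory.

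Uhlenbeck [16] did this for globally hyperbolic spacetimes, using broken geodesics. Infinite dimensional theories followed for spacetimes with an orthogonal splitting [7] and for stably causal ones [8]. Strongly causal spacetimes without boundary were treated in [9], as a limit of the timelike problem. In the stationary case the question reduces to Finsler geometry [5], and a finite dimensional reduction for extended sources and receivers is given in [6]. We refer to [4] for a recent survey.

Our subject is Theorem 1.5 of Giannoni, Masiello and Piccione [10]. It concerns rays confined to an open set $\Lambda$, and requires neither a time function nor any regularity of $\partial\Lambda$. We know of no other proof in this generality. The proof in [10] constructs local minimizers in Sobolev spaces, iterates a shortening procedure, and compares the homotopy types of several spaces of curves. It then builds a $C^1$ Hilbert manifold around each ray and proves an index theorem on it. These precautions have a reason: Sobolev spaces of lightlike curves are in general not $C^1$ submanifolds [4, Section 3].

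The proof below differs in three ways:

- all deformations take place in the space of broken geodesics that appears in the statement, so no Sobolev space or Palais–Smale condition is needed;
- the shortening is performed once, and the index is read off from the classical Morse index theorem;
- no assumption is made on the integral curves of an auxiliary vector field.

The idea is to shorten a curve from its endpoint backwards, and to stop soon after the part already treated ceases to be a light ray. The new curve then arrives earlier. Each of its new edges, if prolonged, ends close to the observer, and light convexity forces it to lie in $\Lambda$. For a curve close to a light ray the process runs all the way back to $p$, and produces a polygon with a fixed number of vertices.

Several ingredients are borrowed. The reduction to broken geodesics goes back to Morse (see [12]) and, for light rays, to [16]. The use of midpoints is Birkhoff's [3]. Moving vertices along a timelike vector field, and exploiting light convexity by a connectedness argument, are ideas of [10, Sections 2 and 3]. The second variation of the arrival time was computed by Perlick [15], and the quotient bundle in Section 4 is the one used in [2]. What we add is the stopping rule, the prolongation of the edges, and the degree argument of Proposition 4.3. No result of [10] is used.

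## 1. STATEMENT OF THE THEOREM AND COMMENTS ON THE HYPOTHESES

Let $(\mathcal M,g)$ be a smooth time oriented Lorentzian manifold of dimension $n\ge2$, and write $g=\langle\cdot,\cdot\rangle$. Let $\Lambda\subset\mathcal M$ be open, let $p\in\Lambda$, and let $\gamma:\,]\alpha,\beta[\,\to\Lambda$ be a smooth timelike curve not passing through $p$. Denote by $J^+(p,\Lambda)$ the set of points reached from $p$ by piecewise smooth, future pointing causal curves in $\Lambda$. We assume:

**(1)** *$\gamma$ is future pointing and injective.*

**(2)** *There is $a_0\in\,]\alpha,\beta[$ with $\gamma(a_0)\notin J^+(p,\Lambda)$.*

**(3)** *$\overline\Lambda$ is light convex: a lightlike geodesic in $\overline\Lambda$ whose endpoints are in $\Lambda$ lies in $\Lambda$.*

A *light segment* is an affinely parameterized geodesic on a compact interval which is either constant, or lightlike and future pointing. Let $\mathcal B=\mathcal B^+_{p,\gamma}(\Lambda)$ be the space of curves $z:[0,1]\to\Lambda$ from $p$ to a point of $\gamma$ that consist of finitely many light segments. It carries the uniform topology. Let $\mathcal G\subset\mathcal B$ be the set of unbroken geodesics, which we call *rays*. The arrival time and its sublevels are
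$$\tau(z)=\gamma^{-1}(z(1)),\qquad \tau^c=\{z\in\mathcal B:\tau(z)\le c\}.$$

**Definition 1.1.** *The functional $\tau$ is pseudo-coercive if, for each $c\in\,]\alpha,\beta[$, every sequence in $\tau^c$ has a subsequence which, after reparameterization, converges uniformly in $\overline\Lambda$.*

**Definition 1.2.** *For $\sigma\in\mathcal G$ and $s\in\,]0,1]$, let $m(s)$ be the dimension of the space of solutions of $J''+R(J,\dot\sigma)\dot\sigma=0$ with $J(0)=J(s)=0$. The index of $\sigma$ is $\mu(\sigma)=\sum_{0<s<1}m(s)$. We call $p$ and $\gamma$ nonconjugate if $m(1)=0$ for every ray.*

Homology is singular homology with coefficients in a field $\mathbb K$, and $\beta_l(\cdot)=\dim H_l(\cdot\,;\mathbb K)$.

**Theorem 1.3.** *Assume* (1)–(3), *that $p$ and $\gamma$ are nonconjugate, and that $\tau$ is pseudo-coercive. Then for every field $\mathbb K$ there is a formal series $S(\kappa)$ with coefficients in $\mathbb N\cup\{+\infty\}$ such that*
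$$\sum_{\sigma\in\mathcal G}\kappa^{\mu(\sigma)}=\sum_{l\ge0}\beta_l(\mathcal B)\,\kappa^l+(1+\kappa)S(\kappa).\tag{1.1}$$

**Remark 1.4.** This contains [10, Theorem 1.5]. Our conditions (1)–(3) are conditions (1), (4), (5) and (3) of that paper. We do not need its condition (2), that $\gamma$ meets $J^+(p,\Lambda)$. Nor do we need its condition (6), which asks for a global timelike field extending $\dot\gamma$ whose integral curves through $J^+(p,\Lambda)$ and through the past of $\gamma$ meet $\Lambda\setminus J^+(p,\Lambda)$.

**Remark 1.5.** If $\mathcal B$ is contractible, putting $\kappa=1$ in (1.1) shows that the number of images is odd or infinite.

The hypotheses of Theorem 1.3 are in force from now on.

## 2. LENGTH AND ARRIVAL TIME ON THE SPACE OF TRIAL CURVES

For points $x,y$ of a convex open set $U$, let $[x,y]$ be the geodesic in $U$ from $x$ to $y$, parameterized on $[0,1]$. It depends smoothly on $x$ and $y$. Write $x\preceq y$ if it is constant or future pointing causal, and $x\ll y$ if it is future pointing timelike. We use two standard facts [13, Lemma 14.2 and Proposition 10.46].

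**(C1)** The relation $\preceq$ is closed and $\ll$ is open. If a future pointing causal (timelike) curve in $U$ joins $x$ to $y$, then $x\preceq y$ (respectively $x\ll y$).

**(C2)** If $x\preceq y\preceq w$, then $x\preceq w$, and either $x\ll w$ or $y$ lies on $[x,w]$.

In particular $x\ll w$ if $x\ll y\preceq w$ or $x\preceq y\ll w$. We fix a covering of $\mathcal M$ by convex sets whose nonempty pairwise intersections are convex [13, Lemma 5.10]. For nearby points, $[x,y]$ then does not depend on the member of the covering.

Choose a future pointing unit timelike field $Y$ and put $\omega=-\langle Y,\cdot\rangle$. The tensor $\frac12g+\omega\otimes\omega$ is a Riemannian metric, whose distance and length we denote by $d$ and $\ell$. A future pointing lightlike vector $v$ has norm $\omega(v)$. Hence
$$\ell(z)=\int_z\omega\qquad\text{for every curve }z\text{ made of light segments}.$$
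This identity makes the length continuous on $\mathcal B$.

**Lemma 2.1.** *Let $z_m$ be reparameterizations of curves in $\mathcal B$, converging uniformly to $z$. Then $\ell(z_m)$ is bounded, $z$ is rectifiable, and $\int_{z_m|[0,s]}\omega\to\int_{z|[0,s]}\omega$ uniformly in $s$.*

**Proof.** Every point has a small chart with a coordinate $t$ such that $\omega\le2\,dt$ on future pointing causal vectors: take $dt=\omega$ at the point. Divide $[0,1]$ into finitely many intervals, each mapped by $z$ into a compact part of such a chart. On each interval, for large $m$, the length of $z_m$ is at most twice the increment of $t$. This bounds $\ell(z_m)$, and hence $\ell(z)$.

In a chart, the difference of the two integrals is
$$\int\big(\omega_i(z_m)-\omega_i(z)\big)\,dz_m^i+\int\omega_i(z)\,d(z_m^i-z^i).$$
Both terms are bounded by a constant times $\sup d(z_m,z)$, the second after an integration by parts. $\square$

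For $z\in\mathcal B$ put $\lambda_z(u)=\ell(z|_{[0,u]})/\ell(z)$, and define $\hat z:[0,1]\to\Lambda$ by $z=\hat z\circ\lambda_z$. Thus $\hat z$ is $z$ run at constant speed.

**Lemma 2.2.**

(a) *The maps $z\mapsto\lambda_z$ and $z\mapsto\hat z$ are continuous for the uniform topologies.*

(b) *For each $c\in\,]\alpha,\beta[$, the length is bounded on $\tau^c$, and $\{\hat z:z\in\tau^c\}$ has compact closure in $C^0([0,1],\mathcal M)$.*

(c) *The function $\tau$ is continuous on $\mathcal B$, and $\tau>a_0$.*

**Proof.** (a) Let $z_m\to z$. Lemma 2.1 gives $\lambda_{z_m}\to\lambda_z$. At the point $s=\lambda_{z_m}(u)$ we have
$$d(\hat z_m(s),\hat z(s))\le d(z_m(u),z(u))+\ell(z)\,|\lambda_z(u)-\lambda_{z_m}(u)|.$$
Since $\lambda_{z_m}$ is onto, $\hat z_m\to\hat z$.

(b) By pseudo-coercivity and Lemma 2.1, every sequence in $\tau^c$ has a subsequence with bounded lengths and with images in one compact set. Apply the Arzelà–Ascoli theorem.

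(c) If $\tau(z)\le a_0$, then $z$ followed by an arc of $\gamma$ contradicts (2).

Now let $z_m\to z$. By injectivity of $\gamma$, the only possible limit points of $\tau(z_m)$ are $\tau(z)$ and $\beta$. Suppose that $\beta$ occurs, and fix $c\in\,]\tau(z),\beta[$. For a suitable large $m$, the point $z_m(1)$ comes after $\gamma(c)$ on $\gamma$. Being close to $z(1)$, it also lies in the timelike past of $\gamma(c)$ in $\Lambda$. So $\Lambda$ contains a closed timelike curve through $\gamma(c)$.

A short timelike arc from $x$ to $y$ in $\Lambda$ can be replaced by two light segments in $\Lambda$. Indeed, work in a convex subset of $\Lambda$ and follow a lightlike geodesic from $x$. If the arc is short enough, (C1) shows that the geodesic has a last point $w\preceq y$, and that $[w,y]$ is a light segment.

Follow $z$, then $\gamma$ up to $\gamma(c)$, then the closed curve $m$ times, and make this replacement throughout. We obtain curves in $\tau^c$ with unbounded length, contradicting (b). $\square$

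## 3. SHORTENING FROM THE OBSERVER BACKWARDS

Fix $\bar c\in\,]a_0,\beta[$, and let $X$ be the compact closure of $\{\hat z:z\in\tau^{\bar c}\}$. The curves of $X$ have a common Lipschitz constant and join $p$ to $\gamma([a_0,\bar c])$ in $\overline\Lambda$. The function $\tau$ extends continuously to $X$. The curves may be timelike and may touch $\partial\Lambda$. By (C1) they satisfy $z(s)\preceq z(s')$ whenever $s'-s\ge0$ is small, uniformly on $X$. By Lemma 2.1,
$$\int_{z|[0,s]}\omega=s\int_z\omega,\qquad \int_z\omega\ge d(p,z(1))>0.\tag{3.1}$$
In particular no $z\in X$ is constant on an interval.

Let $K\subset\mathcal M$ be a compact neighborhood of the union of their images. Compact arcs of $\gamma$ are embedded. A partition of unity therefore gives a future pointing timelike field $W$ on $\mathcal M$ with $W(\gamma(t))=\dot\gamma(t)$ for $t$ in a neighborhood of $[a_0,\bar c]$. Let $\phi_t$ be its flow, which need not preserve $\Lambda$.

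Choose positive numbers $\delta,\nu,r$, in this order, such that for every $y\in K$:

- the ball of radius $\delta$ about $y$ lies in a member of the convex covering;
- $d(\phi_ty,y)<\delta/2$ for $|t|\le\nu$;
- $r<\delta/2$, and $\phi_{-\nu}y\ll x\ll\phi_\nu y$ whenever $d(x,y)<r$.

We also take $\nu$ so small that $\phi_t\gamma(u)=\gamma(u+t)$ for $u\in[a_0,\bar c]$ and $|t|\le\nu$.

**Lemma 3.1.** *If $y\in K$ and $d(x,y)<r$, there is a unique $h=h(x,y)\in\,]-\nu,\nu[$ such that $[x,\phi_hy]$ is a light segment. For $|t|\le\nu$,*
$$x\preceq\phi_ty\iff t\ge h,\qquad x\ll\phi_ty\iff t>h.$$
*The function $h$ is continuous, and it is smooth where the segment is nonconstant.*

**Proof.** Let $h$ be the least $t\in[-\nu,\nu]$ with $x\preceq\phi_ty$. By (C1), (C2) and the choice of $r$, we have $|h|<\nu$ and the two equivalences hold. They give uniqueness. They also show that $\{h<t\}$ is open and $\{h\le t\}$ is closed, which gives continuity.

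Put $e=[x,\phi_ty]$. By the Gauss lemma, the derivative of $\langle\dot e,\dot e\rangle$ with respect to $t$ is $2\langle\dot e(1),W\rangle$. This is nonzero when $e$ is lightlike, so the implicit function theorem gives smoothness. $\square$

A *chain* is a sequence $y_0,\dots,y_N$ of interior points of $K$ with $d(y_k,y_{k+1})<r$. Its *links* are the geodesics $[y_k,y_{k+1}]$. Its *polygon* has the vertices
$$x_0=y_0,\qquad x_{k+1}=\phi_{t_{k+1}}y_{k+1},\quad\text{where }t_{k+1}=h(x_k,y_{k+1}).$$
It runs through the light segment $[x_k,x_{k+1}]$ during $[k/N,(k+1)/N]$. The polygon is defined and continuous on an open set of chains. This set contains every chain whose links are light segments, and for such a chain $x_k=y_k$ for all $k$.

**Lemma 3.2.** *If $y_0\preceq\dots\preceq y_N$ and the polygon is defined, then $t_N\le0$. The inequality is strict if some link is timelike.*

**Proof.** Put $t_0=0$. If $t_k\le0$, then $x_k\preceq y_k\preceq y_{k+1}$, so $t_{k+1}\le0$. If moreover $t_k<0$ or $y_k\ll y_{k+1}$, then $x_k\ll y_{k+1}$, so $t_{k+1}<0$. $\square$

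We now attach a chain to each tail $z|_{[s,1]}$. Fix $N\ge2$ so large that, for every $z\in X$, each arc of parameter length at most $2/N$, together with all its chords, has diameter less than $r$ and lies in the interior of $K$. For $(z,s)\in X\times[0,1]$ put
$$q_k=z\big(\min\{s+k/N,1\}\big),\qquad y_0=q_0,\qquad y_k=\text{the midpoint of }[q_k,q_{k+1}]\quad(1\le k\le N).$$
Then $y_0=z(s)$, $y_N=z(1)$, and $y_k\preceq q_{k+1}\preceq y_{k+1}$.

Let $Z$ be the closed set of pairs $(z,s)$ for which no link is timelike. We claim that

*$(z,s)\in Z$ if and only if $z|_{[s,1]}$ is a reparameterized light segment.*

The "if" part is clear. Conversely, if no link is timelike, (C2) puts $q_{k+1}$ on the light segment $[y_k,y_{k+1}]$. So all chords $[q_k,q_{k+1}]$ are light segments, and consecutive ones meet without a corner. By (C2) again, $z$ runs monotonically along each chord. By (3.1), a chord is constant only when $s+k/N\ge1$. This proves the claim.

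In particular, $(z,s)\in Z$ implies $(z,s')\in Z$ for $s'\ge s$. Put
$$\mathcal R=\{z\in X:(z,0)\in Z\}.$$
By (3) and (3.1), the map $\sigma\mapsto\hat\sigma$ is a bijection from $\mathcal G\cap\tau^{\bar c}$ onto $\mathcal R$.

On a neighborhood of $Z$ the chain has a polygon $\Pi(z,s)$. It goes from $z(s)$ to $\gamma(T(z,s))$, where $T(z,s)=\tau(z)+t_N$. By Lemma 3.2,
$$T(z,s)\le\tau(z),\qquad\text{with equality only on }Z.\tag{3.2}$$

The next lemma is the only place where we have to deal with the boundary.

**Lemma 3.3.** *There is an open neighborhood $O$ of $Z$ in $X\times[0,1]$, on which $\Pi$ is defined, with the following property. If $z\in X$ lies in $\Lambda$ and $\{z\}\times[s_0,1]\subset O$, then $\Pi(z,s)$ lies in $\Lambda$ for all $s\in[s_0,1]$.*

**Proof.** Let $E_k(z,s)$ be the edge $[x_k,x_{k+1}]$, prolonged as a geodesic until it is as long as the part of the polygon from $x_k$ to $x_N$. We first check that $E_k$ is defined and continuous near $Z$.

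- Where $s+(k+1)/N\ge1$, we have $y_{k+1}=\dots=y_N$. Hence $x_{k+1}=\dots=x_N$, and $E_k$ is the edge itself.
- Where $s+(k+1)/N\le1$, the edge is nonconstant at the points of $Z$. At such a point $E_k$ is the part of the geodesic tail from $y_k$ to $z(1)$. Continuous dependence of geodesics on their initial data gives the assertion nearby.

On $Z$, every $E_k$ ends at $z(1)\in\Lambda$. Let $O$ be an open neighborhood of $Z$ on which all the $E_k$ are defined, are continuous, and end in $\Lambda$.

Now fix $z$ and $s_0$ as in the statement. Suppose that $x_k\in\Lambda$ for all $s\in[s_0,1]$; this is true for $x_0=z(s)$. Then $E_k(z,s)$ is a continuous family of light segments with both endpoints in $\Lambda$. The set of $s\in[s_0,1]$ for which $E_k(z,s)$ lies in $\Lambda$ is open, and it is closed by (3). It contains $s=1$, where $E_k$ is constant, so it is all of $[s_0,1]$. In particular the edge $[x_k,x_{k+1}]$ always lies in $\Lambda$. Induction on $k$ finishes the proof. $\square$

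**Lemma 3.4.** *There is a continuous function $\theta:X\to[0,1]$, vanishing near $\mathcal R$, such that $\{z\}\times[\theta(z),1]\subset O$ for all $z$, and $(z,\theta(z))\notin Z$ for $z\notin\mathcal R$.*

**Proof.** Call $s$ *admissible* for $z$ if $\{z\}\times[s,1]\subset O$ and either $s=0$ or $(z,s)\notin Z$. The admissible values for $z$ form an interval.

If $z_0\in\mathcal R$, then $0$ is admissible on a neighborhood of $z_0$. If $z_0\notin\mathcal R$, take $s$ slightly smaller than the positive number $\min\{s':(z_0,s')\in Z\}$. This $s$ is admissible on a neighborhood of $z_0$ that misses $\mathcal R$.

Combine finitely many of these constants by a partition of unity. The result is admissible everywhere. It vanishes near $\mathcal R$, because the supports carrying positive constants are closed and miss $\mathcal R$. $\square$

Put $G(z)=T(z,\theta(z))$. This function is continuous on $X$, and by (3.2)
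$$G\le\tau,\qquad G<\tau\ \text{ outside }\mathcal R.\tag{3.3}$$
We write $*$ for concatenation of paths, and $p$ also for the constant path at $p$.

**Proposition 3.5.** *The identity of $\tau^{\bar c}$ is homotopic to a map $D$, by a homotopy $H$ satisfying $\tau(H_tz)\le\tau(z)$, such that $\tau(Dz)=G(\hat z)$ and*
$$Dz=p*\Pi(\hat z,0)\qquad\text{whenever }\hat z\text{ is near }\mathcal R.$$

**Proof.** For $s\in[0,1]$ let $z^s(u)=\hat z(\min\{\lambda_z(u),s\})$. This curve coincides with $z$ until it reaches $\hat z(s)$, and is constant afterwards. It therefore consists of light segments, and by Lemma 2.2 it is continuous in $(z,s)$. For $s\ge\theta(\hat z)$, Lemma 3.3 shows that
$$z^s*\Pi(\hat z,s)\in\mathcal B,$$
and this curve has arrival time $T(\hat z,s)\le\tau(z)$.

At $s=1$ it is $z$ followed by a constant. This is reached from $z$ through the curves $u\mapsto z(\min\{(1+t)u,1\})$, $0\le t\le1$. Now let $s$ decrease linearly from $1$ to $\theta(\hat z)$, and call the result $Dz$. $\square$

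## 4. ON THE SUBLEVELS OF $\tau$ NEAR A LIGHT RAY

Let $\sigma$ be a ray with $\tau(\sigma)\le\bar c$. For $z\in X$, let $y(z)=(y_1,\dots,y_{N-1})$ be the inner points of the chain of $(z,0)$. The components of $\bar y=y(\hat\sigma)$ are points $\sigma(s_k)$ with $0=s_0<s_1<\dots<s_N=1$.

For $y\in\mathcal M^{N-1}$ near $\bar y$, let $P(y)$ be the polygon of the chain $p,y_1,\dots,y_{N-1},\sigma(1)$. It stays close to $\sigma$, so it belongs to $\mathcal B$. Its edges are nonconstant, so they depend smoothly on $y$, and so does
$$F(y)=\tau(P(y)).$$
Moving the last point of the chain slightly along $\gamma$ does not change the polygon. Hence $\Pi(z,0)=P(y(z))$ for $z$ near $\hat\sigma$.

We use two classical theorems.

*The Morse index theorem* [12, Theorems 14.1 and 15.1]. Let $A(s)$, $s\in[a,b]$, be a smooth family of symmetric matrices. Let $m(s)$ be the dimension of the space of solutions of $v''+Av=0$ with $v(a)=v(s)=0$. On piecewise smooth $v$ vanishing at $a$ and $b$, the form $\int_a^b(|v'|^2-Av\cdot v)\,ds$ has index $\sum_{a<s<b}m(s)$ and nullity $m(b)$. (This is the Riemannian theorem for the geodesic $x=0$ of the metric $(1-A(s)x\cdot x)\,ds^2+|dx|^2$.)

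*The Morse–Bott lemma* [1]. Let $C$ be a submanifold of critical points of a smooth function $F$. Suppose that the Hessian at $\bar y\in C$ has null space $T_{\bar y}C$ and index $\mu$. Then there are smooth coordinates $(\xi,\eta,\zeta)$ on a ball centered at $\bar y$, with $\xi\in\mathbb R^\mu$, in which $C=\{\xi=0,\ \eta=0\}$ and $F=F(\bar y)-|\xi|^2+|\eta|^2$.

**Proposition 4.1.** *There are coordinates $(\xi,\eta,\zeta)$ on a ball centered at $\bar y$, with $\xi\in\mathbb R^{\mu(\sigma)}$, such that*
$$F=\tau(\sigma)-|\xi|^2+|\eta|^2.\tag{4.1}$$
*Moreover $\hat\sigma$ is isolated in $\mathcal R$. Hence $\mathcal R$ is finite.*

**Proof.** *First variation.* Take a smooth curve $y(\varepsilon)$ with $y(0)=\bar y$. For this computation, parameterize the edges of $P(y(\varepsilon))$ on the intervals $[s_k,s_{k+1}]$. We obtain a variation of $\sigma$ whose variational field $V$ is a continuous broken Jacobi field, with $V(0)=0$ and $V(1)=F'\dot\gamma$. Primes on $F$ denote derivatives at $\varepsilon=0$.

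All edges are lightlike, so $\langle V',\dot\sigma\rangle=0$, and hence $\langle V,\dot\sigma\rangle\equiv0$. At $s=1$ this gives $F'=0$ and $V(1)=0$. The same argument shows that $y$ is critical for $F$ whenever $P(y)$ has no corner.

Let $C$ be the set of those $y$ for which each $y_k$ has the form $\phi_t(\sigma(s))$, with $(s,t)$ near $(s_k,0)$. It is a submanifold, because $W$ and $\dot\sigma$ are independent. For $y\in C$, Lemma 3.1 shows that $P(y)$ is a reparameterization of $\sigma$. So $C$ consists of critical points.

*Second variation.* The energy $\frac12\int\langle\dot z,\dot z\rangle\,ds$ vanishes throughout the variation. Since $F'=0$, the transverse acceleration at the endpoint is $F''\dot\gamma$. The second variation formula therefore gives
$$0=I(V,V)+F''\langle\dot\gamma,\dot\sigma(1)\rangle,\qquad I(V,V)=\int_0^1\big(\langle V',V'\rangle-\langle R(V,\dot\sigma)\dot\sigma,V\rangle\big)\,ds.$$
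The terms at the breaks cancel, because $\dot\sigma$ is continuous. Since $\langle\dot\gamma,\dot\sigma(1)\rangle<0$, the Hessian of $F$ is a positive multiple of $I(V,V)$.

*Index.* The metric, the covariant derivative and the operator $R(\cdot,\dot\sigma)\dot\sigma$ descend to the bundle $\dot\sigma^\perp/\mathbb R\dot\sigma$, on which the metric is positive definite. In a parallel orthonormal frame of this bundle, $V$ becomes a broken solution $v$ of an equation $v''+Av=0$ with $A$ symmetric, and
$$I(V,V)=\int_0^1(|v'|^2-Av\cdot v)\,ds.$$

This equation has the same conjugate points and multiplicities as $\sigma$. Indeed, a Jacobi field vanishing at two points is orthogonal to $\dot\sigma$, so it descends to a solution. Conversely, take a solution vanishing at two points and lift it to a field $J$ vanishing there. Then $J''+R(J,\dot\sigma)\dot\sigma=f\dot\sigma$ for some function $f$. There is exactly one $u$ vanishing at the two points with $u''=-f$, and $J+u\dot\sigma$ is the unique Jacobi lift vanishing there.

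By the index theorem and nonconjugacy, $I$ is nondegenerate of index $\mu(\sigma)$ on the space of all piecewise smooth $v$ vanishing at $0$ and $1$. Let $\mathcal J$ be the subspace of solutions broken at the $s_k$. Each edge lies in a convex set, and so has no conjugate points. This has two consequences:

- an element of $\mathcal J$ is determined by its values at $s_1,\dots,s_{N-1}$, and these values are arbitrary;
- $I$ is positive definite on the fields that vanish at all the $s_k$.

These fields form a complement of $\mathcal J$, which is $I$-orthogonal to $\mathcal J$ by integration by parts. So $I|_{\mathcal J}$ is also nondegenerate of index $\mu(\sigma)$.

Finally, $V(s_k)$ is orthogonal to $\dot\sigma$ and differs from $y_k'(0)$ by a multiple of $W$. It is therefore the projection of $y'_k(0)$ to $\dot\sigma^\perp$ along $W$. Thus the linear map $y'(0)\mapsto v$ is onto $\mathcal J$, with kernel $T_{\bar y}C$. The Hessian of $F$ has null space $T_{\bar y}C$ and index $\mu(\sigma)$, and the Morse–Bott lemma gives (4.1).

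*Isolation.* If $z\in\mathcal R$ is near $\hat\sigma$, then $P(y(z))$ is a reparameterization of $z$ and has no corner. So $y(z)$ is critical, and by (4.1) it lies in $C$. Hence $z=\hat\sigma$. Since $\mathcal R$ is compact, it is finite. $\square$

**Definition 4.2.** *An interval $[a,b]\subset\,]\alpha,\beta[$ is good if there are finitely many rays with $a<\tau\le b$ and, for every $l$, the number of those having index $l$ equals $\dim H_l(\tau^b,\tau^a)$.*

**Proposition 4.3.** *For each $c\in[a_0,\beta[$ there is $\varepsilon>0$ such that $[a,b]$ is good whenever $c-\varepsilon\le a\le c\le b\le c+\varepsilon$.*

**Proof.** Apply the preceding constructions with some $\bar c>c$. Let $\sigma_1,\dots,\sigma_m$ be the rays with arrival time $c$; there may be none. Let $P_i$ be the family of polygons attached to $\sigma_i$, written in the coordinates (4.1). Put
$$e_i(\xi)=p*P_i(\xi,0,0),\qquad\text{so that}\qquad\tau(e_i(\xi))=c-|\xi|^2.$$

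*Pushing into the discs $e_i$.* Choose disjoint open neighborhoods $U_i$ of the $\hat\sigma_i$ in $X$, so small that for $\hat z\in U_i$ we have $Dz=p*P_i(\xi,\eta,\zeta)$, where $(\xi,\eta,\zeta)$ are the coordinates of $y(\hat z)$. Let $\chi:X\to[0,1]$ be continuous, supported in $\bigcup U_i$, and equal to $1$ on an open set $U'$ containing all the $\hat\sigma_i$.

Continue the homotopy of Proposition 3.5 by multiplying $\eta$ and $\zeta$ by $1-t\chi(\hat z)$, for $0\le t\le1$. By (4.1) this does not increase $\tau$. The resulting map $D'$ satisfies $\tau(D'z)\le G(\hat z)$, and
$$D'z=e_i\big(\xi(y(\hat z))\big)\qquad\text{for }\hat z\in U'\cap U_i.\tag{4.2}$$

By (3.3), $G<c$ on the compact set $\{z\in X\setminus U':\tau(z)\le c\}$. By compactness of $X\setminus U'$, for all small $\varepsilon>0$,
$$G\le c-\varepsilon\quad\text{on}\quad\{z\in X\setminus U':\tau(z)\le c+\varepsilon\}.\tag{4.3}$$

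*The effect of $D'$ on the discs.* For small $\xi$, (4.2) gives
$$D'e_i(\xi)=e_i(f_i(\xi)),$$
where $f_i(\xi)$ is the $\xi$-coordinate of $y\big(\widehat{e_i(\xi)}\big)$. We have $f_i(0)=0$.

The map $f_i$ is smooth near $0$. Indeed, at $\xi=0$ the points $q_1,\dots,q_{N-1}$ that divide the polygon into equal lengths are interior points of edges. So they, the endpoint $q_N$, and the midpoints built from them vary smoothly with $\xi$.

Since $D'$ does not increase $\tau$,
$$|f_i(\xi)|\ge|\xi|.$$
Hence $df_i(0)$ is invertible, and $f_i$ is a diffeomorphism near $0$. The curve $e_i(\xi)$ determines $f_i(\xi)$, so $e_i$ is injective near $0$.

Take $\varepsilon$ so small that (4.3) holds, that these statements hold for $|\xi|\le\sqrt\varepsilon$, and that $[c-\varepsilon,c+\varepsilon]\subset\,]\alpha,\bar c]$ contains no arrival time of a ray other than $c$.

*The relative homology.* Let $a,b$ be as in the statement. If $a=c$, then (4.2) and (4.3) give $D'(\tau^b)\subset\tau^a$. Our homotopy preserves all sublevels, so $H_*(\tau^b,\tau^a)=0$, as required.

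If $a<c$, put $\rho=\sqrt{c-a}$ and
$$\mathcal Y=\tau^a\cup\bigcup_ie_i(\{|\xi|\le\rho\})\subset\tau^b.$$
The discs are compact, embedded and disjoint, and each meets the closed set $\tau^a$ exactly in its boundary. So $H_*(\mathcal Y,\tau^a)$ has a basis of classes $[e_i]$ of degrees $\mu(\sigma_i)$.

By (4.2) and (4.3), $D'$ maps $(\tau^b,\tau^a)$ into $(\mathcal Y,\tau^a)$. Let $j:(\mathcal Y,\tau^a)\to(\tau^b,\tau^a)$ be the inclusion. Then $jD'$ is homotopic to the identity as a map of pairs, so $j_*$ is onto.

On the other hand, $f_i$ sends the sphere $|\xi|=\rho$ into $\{|\xi|\ge\rho\}$. It vanishes only at $0$, where it is a local diffeomorphism, so it has degree $\pm1$. Therefore $D'_*j_*[e_i]=\pm[e_i]$, and $j_*$ is injective. $\square$

## 5. PROOF OF THEOREM 1.3

Starting at any $a\in[a_0,\beta[$, one can get arbitrarily close to $\beta$ by finitely many consecutive good intervals. Otherwise Proposition 4.3, applied at the supremum of the points that can be reached, would allow us to pass that supremum. So there is a sequence $a_0<a_1<\cdots$ tending to $\beta$ with every $[a_j,a_{j+1}]$ good.

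Put $B_j=\tau^{a_j}$. By Lemma 2.2(c), $B_0$ is empty and every compact subset of $\mathcal B$ lies in some $B_j$. Hence $H_*(\mathcal B)=\varinjlim H_*(B_j)$.

Let $d_l^j$ be the dimension of the kernel of $H_l(B_j)\to H_l(B_{j+1})$, with $d^j_{-1}=0$. The exact sequence of the pair $(B_{j+1},B_j)$ shows inductively that all $\beta_l(B_j)$ are finite, and that
$$\dim H_l(B_{j+1},B_j)=\beta_l(B_{j+1})-\beta_l(B_j)+d_l^j+d_{l-1}^j.$$
Summing over $j<J$ gives
$$\#\{\sigma\in\mathcal G:\mu(\sigma)=l,\ \tau(\sigma)\le a_J\}=\beta_l(B_J)+\sum_{j<J}d_l^j+\sum_{j<J}d_{l-1}^j.\tag{5.1}$$

Let $S_l=\sum_jd_l^j\in\mathbb N\cup\{+\infty\}$, and let $c_l$ be the number of rays of index $l$. We claim that
$$c_l=\beta_l(\mathcal B)+S_l+S_{l-1}.$$
If $S_l=+\infty$, both sides are infinite by (5.1). If $S_l$ is finite, the maps $H_l(B_j)\to H_l(B_{j+1})$ are injective for large $j$. Then $\beta_l(B_J)\to\beta_l(\mathcal B)$, and the claim follows by letting $J\to\infty$ in (5.1).

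This is (1.1), with $S(\kappa)=\sum_lS_l\kappa^l$. $\square$
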